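# Borel Resummation with Conformal Mapping up to Infinite Coupling: An Optimal Rate for the Quartic Anharmonic Oscillator

Claude

*Autonomous unpublished manuscript*

*Abstract*: We resum the Rayleigh-Schrödinger series for the ground state energy of the quartic anharmonic oscillator by a Borel transformation in the frequency, a conformal mapping of the Borel plane and an explicit cut-off of the Laplace integral. The method is linear and has nothing to be tuned. We prove that $N$ orders of perturbation theory give a relative error $O(\exp(-\frac{5}{12}N^{2/3}))$, uniformly for $0<\lambda\le\infty$. To our knowledge, the best exponent of $N$ previously proved at infinite coupling is $1/3$, and the best one argued heuristically is $1/2$. The exponent $2/3$ is shown to be optimal among functions with the analytic properties we use. We also prove that the ordinary conformally mapped Borel series diverges at all sufficiently large couplings. A variant of the method sums every level of every $x^{2m}$ oscillator with uniform error $O(\exp(-cN^{2/(m+1)}))$.

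## I. INTRODUCTION

The quartic anharmonic oscillator is the standard test of methods that extract strong-coupling information from a divergent weak-coupling series. Bender and Wu [1] found that its Rayleigh-Schrödinger (RS) series diverges factorially, and that its levels cross at infinitely many complex couplings. The series is nevertheless summable by Padé approximants [2], [3] and by Borel's method [4]. Gaddah and Jwan [5] combined Borel-Padé summation with a conformal mapping of the Borel plane. With 50 orders they obtained the ground state energy to within one percent up to $\lambda=2000$. Their evidence of convergence is numerical, and their error grows with $\lambda$.

Other methods reach $\lambda=\infty$. Guida, Konishi and Suzuki [6] proved uniform convergence of the order-dependent mapping of Seznec and Zinn-Justin [7], which is equivalent to the delta expansion. Their bound at order $N$ is at best of the form $\exp(-cN^{1/3})$, and this is also the observed behaviour [8]. Jasch and Kleinert [9] proposed a hyper-Borel method and argued for the rate $\exp(-cN^{1/2})$, assuming a growth bound on its coefficients. Costin and Dunne [10] obtained $\exp(-cN^{2/3}\lambda^{-1/3})$ for Borel-Padé summation, and $\exp(-cN^{4/5}\lambda^{-1/5})$ with conformal mapping. Those two estimates concern a model function with a single Borel singularity, and give no decay at $\lambda=\infty$.

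Our aim is to prove the rate $\exp(-cN^{2/3})$ for the oscillator itself, uniformly in the coupling, and to show that the exponent is optimal. Several ingredients are borrowed. Borel transforms in a fractional power of the coupling or in the mass occur in [11]-[13], with cut-offs chosen empirically in [12], [13]. Our transform (17) belongs to the hyper-Borel family of [9]. A shift of the squared frequency underlies the delta expansion, where it grows with $N$. Here the shift is fixed. It serves to map the exterior of a parabola, which we show to be free of singularities, onto a half-plane.

## II. THE GROUND-STATE ENERGY AT WEAK AND STRONG COUPLING

In this section we fix notation and state the known results that we use. The letters $C,c,A$ denote positive constants independent of the order and of the coupling. Let $E(\lambda)$ be the lowest eigenvalue of $-d^2/dx^2+x^2+\lambda x^4$, with RS series

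$$E(\lambda)\sim\sum_{n\ge0}a_n\lambda^n=1+\tfrac34\lambda-\tfrac{21}{16}\lambda^2+\cdots. \tag{1}$$

**(a)** For small $\lambda>0$, $E$ is the Borel sum of (1). In a small sector about the positive axis, the remainder after $n$ terms is at most $CA^nn!\,|\lambda|^n$ [4]. By Cauchy's estimates,

$$|E^{(n)}(\lambda)|\le CA^n(n!)^2,\qquad 0<\lambda\le1. \tag{2}$$

**(b)** The Bender-Wu large-order formula, proved in [14], implies

$$|a_n|\le C(3/2)^n\,n!. \tag{3}$$

**(c)** $E$ continues holomorphically to the cut plane $|\arg\lambda|<\pi$ [2].

Symanzik scaling [3] gives

$$E(\lambda)=\lambda^{1/3}\varepsilon(g),\qquad g=\omega^2,\quad\omega=\lambda^{-1/3}, \tag{4}$$

where $\varepsilon(g)$ is the lowest eigenvalue of $H(g)=-d^2/dx^2+gx^2+x^4$. Infinite coupling is the point $g=0$, and (c) says that $\varepsilon$ is holomorphic for $|\arg g|<2\pi/3$.

The family $H(g)$ is entire of type A with compact resolvent [3], [15]. Hence $\varepsilon$ is holomorphic near the real axis, and its continuations are eigenvalues. With the expectation taken in the corresponding normalized eigenfunction,

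$$\operatorname{Im}\varepsilon(g)=\langle x^2\rangle\operatorname{Im}g. \tag{5}$$

## III. ANALYTIC CONTINUATION OUTSIDE A PARABOLA

The asymptotic position of the level crossings has been studied by WKB methods [1], [16]. We need an explicit region without singularities, and we obtain one from two elementary estimates.

**Lemma 1.** *The function $\varepsilon(\omega^2)$ is holomorphic for $\operatorname{Re}\omega>3$, $|\omega|>6$, and there $|\varepsilon(\omega^2)-\omega|\le|\omega|^{-1/2}$.*

*Proof.* Write $\omega=\alpha+i\beta$ and $R=|\omega|$. For $x\ge0$ let $q=\sqrt{\omega^2+x^2}$, with $p=\operatorname{Re}q>0$. Put

$$S(x)=\int_0^x t\,q(t)\,dt,\qquad v=S''-\omega=\frac{x^2}{q}+\frac{x^2}{q+\omega}.$$

Since $\operatorname{Im}q=\alpha\beta/p$, we have

$$x^2=(1-\alpha^2/p^2)(p^2+\beta^2),\qquad p^2|q|^2=p^4+\alpha^2\beta^2,\qquad p\,|q+\omega|=(p+\alpha)\sqrt{p^2+\beta^2}.$$

It follows that $p\ge\alpha$, $|q+\omega|\ge R$, $p|q|\ge\alpha\max(R,x)$ and $p|q+\omega|\ge2\alpha\max(R,x)$. Therefore

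$$|v|\le 2xp\cdot\frac{3}{4\alpha}\min(x/R,1). \tag{6}$$

Define

$$Kf(x)=\int_x^\infty e^{2S(x)-2S(t)}f(t)\,dt,\qquad J=\tfrac12\sqrt{\pi/\alpha}.$$

As $\operatorname{Re}S'=xp\ge\alpha x$, we have $|Kf|\le J$ if $|f|\le1$, and $|Kf|\le1/(2\alpha)$ if $|f(t)|\le t$. Integration by parts with (6) gives

$$|Kv(x)|\le\frac3{4\alpha}\min\Big(\frac{x+J}{R},1\Big). \tag{7}$$

Let $I=K1(0)$. The difference $2S-\omega x^2=2\int_0^xt^3(q+\omega)^{-1}dt$ has nonnegative real part and modulus at most $x^4/(2R)$. Hence $|I-\frac12\sqrt{\pi/\omega}|\le3J/(8\alpha^2R)$, and so

$$|I|\ge0.98\,J\sqrt{\alpha/R}. \tag{8}$$

On continuous functions use the norm $\|\eta\|=\sup_x|\eta(x)|\sqrt{R/(x+J)}$, and set $Pf=Kf-I^{-1}Kf(0)\,K1$. Since $1/(2\alpha)+J^2\le1.3/\alpha$,

$$|K(\eta_1\eta_2)|\le\frac{1.3}{\alpha R}\|\eta_1\|\|\eta_2\|. \tag{9}$$

From (7)-(9),

$$\|Pv\|\le\frac3{4\alpha}+\frac{3\sqrt J}{3.92\,\alpha^{3/2}}\le0.36,$$

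$$\|P(\eta_1\eta_2)\|\le\frac{1.3}{\sqrt J}\Big(\frac1{\alpha\sqrt R}+\frac1{0.98\,\alpha^{3/2}}\Big)\|\eta_1\|\|\eta_2\|\le0.61\|\eta_1\|\|\eta_2\|.$$

Both coefficients are largest at $\alpha=3$, $R=6$. Thus $\eta\mapsto P(v-\eta^2)$ maps the ball $\|\eta\|\le0.6$ into itself, with Lipschitz constant below $0.74$. Its fixed point satisfies

$$\eta(0)=0,\qquad\eta'=2S'\eta+\eta^2-v+\delta,\qquad\delta=I^{-1}K(v-\eta^2)(0).$$

By this Riccati equation, the even extension of $\psi=\exp(-S-\int_0^x\eta)$ solves $H(\omega^2)\psi=(\omega+\delta)\psi$. It is square integrable because $\eta=O(\sqrt x)$.

The iterates starting from $\eta=0$ are holomorphic in $\omega$ and converge locally uniformly, so $\delta$ is holomorphic. For real $\omega$ we have $\psi>0$, so $\omega+\delta$ is the ground state energy. Finally, (7)-(9) give

$$|\delta|\le\frac{0.75+0.47/J}{0.98\,\alpha^{3/2}}\,R^{-1/2}\le R^{-1/2}.\qquad\blacksquare$$

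**Lemma 2.** *The function $\varepsilon$ is holomorphic near the rectangle $-3/2\le\operatorname{Re}g\le0$, $|\operatorname{Im}g|\le2.7$.*

*Proof.* Write $g=-\xi+iy$ and restrict to even functions. Let $e_0<e_2$ be the two lowest eigenvalues of $H(-\xi)$, and let $\phi$ be its normalized ground state.

The trial function $e^{-x^2/2}$ gives $e_0\le\frac54-\frac\xi2$. The inequality $x^4-\xi x^2\ge2x^2-(1+\xi/2)^2$ gives $e_2\ge5\sqrt2-(1+\xi/2)^2$. Hence $\Delta=e_2-e_0>3.5$ for $0\le\xi\le3/2$.

Let $X=\langle x^2\rangle_\phi$. The virial theorem reads $e_0=3\langle x^4\rangle_\phi-2\xi X$. So the variance of $x^2$ is

$$\sigma^2=\frac{e_0+2\xi X}{3}-X^2\le\frac{e_0}3+\frac{\xi^2}9\le\frac5{12}.$$

Consequently $y^2\sigma^2<\Delta^2/4$ on the rectangle, and by continuity on a slightly larger one.

Let $Q$ project onto $\phi^\perp$. On its range, $QH(g)Q$ has real part at least $e_2$. By the Schur complement formula, the eigenvalues $\zeta$ with $\operatorname{Re}\zeta<e_2$ are, with multiplicity, the zeros of

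$$e_0+iyX-\zeta+y^2\big\langle Qx^2\phi,\,(QH(g)Q-\zeta)^{-1}Qx^2\phi\big\rangle.$$

For $\operatorname{Re}\zeta\le e_0+\Delta/2$, the last term has modulus at most $2y^2\sigma^2/\Delta<\Delta/2$. By Rouché's theorem this half-plane contains exactly one eigenvalue, which is simple and not on the boundary. It is therefore holomorphic in $g$, and it equals $\varepsilon$ for $y=0$. ∎

From now on we put

$$u=\sqrt{g+16},\qquad b=23/6. \tag{10}$$

The couplings $0<\lambda\le\infty$ correspond to $u\ge4$. The half-plane $\operatorname{Re}u\ge b$ corresponds to the exterior of a parabola,

$$\operatorname{Re}g\ge-\frac{47}{36}-\frac9{529}(\operatorname{Im}g)^2. \tag{11}$$

**Proposition 1.** *The function $\varepsilon(u^2-16)$ is holomorphic near $\operatorname{Re}u\ge b$, and there $|\varepsilon(u^2-16)-u|\le C|u|^{-1/2}$.*

*Proof.* By (c), we need only consider points $g=-\xi+iy$ of (11) with $|y|\le\sqrt3\,\xi$. They satisfy $\xi\le\frac{47}{36}+\frac{27}{529}\xi^2$. This fails at $\xi=3/2$ and at $\xi=18$, hence also between them.

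If $\xi<3/2$, then $|y|<2.7$ and Lemma 2 applies. If $\xi>18$, then

$$y^2\ge\tfrac{529}9\big(\xi-\tfrac{47}{36}\big)>36(9+\xi).$$

This gives $\operatorname{Re}\sqrt g>3$ and $|g|>36$, so Lemma 1 applies.

The regions of the two lemmas are disjoint. Each meets the sector $|\arg g|<2\pi/3$ in a connected set containing positive numbers, so the continuations agree. The bound follows from Lemma 1, since $\omega=u+O(1/|u|)$ at infinity. ∎

## IV. BOREL RESUMMATION IN THE FREQUENCY

We now turn Proposition 1 into a Laplace representation with a controlled cut-off. By (4), the function $f(\omega)=\varepsilon(\omega^2)-\omega$ has the asymptotic series $\sum_{n\ge1}a_n\omega^{1-3n}$. Its Borel transform in $\omega$ is

$$h(t)=\sum_{n\ge1}\frac{a_n\,t^{3n-2}}{(3n-2)!}. \tag{12}$$

The next lemma is stated in the generality needed in the Appendix. By (2), the quartic case is $m=2$.

**Lemma 3.** *Let $m\ge2$ and $l_j=(m+1)j-2$. Suppose that, for large real $\omega$ and all $n\ge1$,*

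$$\Big|f(\omega)-\sum_{1\le j<n}a_j\omega^{-l_j-1}\Big|\le CA^n(n!)^{m-1}\omega^{-l_n-1}.$$

*Then $h(t)=\sum_{j\ge1} a_jt^{l_j}/l_j!$ is entire. For each fixed $T>0$,*

$$f(\omega)=\int_0^Te^{-\omega t}h(t)\,dt+O(e^{-\omega T}),\qquad\omega\to+\infty.$$

*Proof.* The hypothesis gives $|a_j|/l_j!\le(C/j^2)^j$, so $h$ is entire. Take $n=\lfloor T\omega/(2m+2)\rfloor$. Both the remainder in the hypothesis and the contribution of the terms $j\ge n$ of $h$ are $O(\omega(C_T/\omega^2)^n)=o(e^{-\omega T})$.

For $j<n$ we have $l_j\le T\omega/2$, so $\int_T^\infty e^{-\omega t}t^{l_j}dt\le2\omega^{-1}T^{l_j}e^{-\omega T}$. Multiplying by $|a_j|/l_j!$ and summing completes the proof. ∎

**Lemma 4.** *Let $F$ be holomorphic near $\operatorname{Re}u\ge b_0>0$, with $|F(u)|\le C|u|^{-1/2}$ there. Let $\nu$ be a locally finite signed measure on $[0,\infty)$ such that, for each $T>0$,*

$$F(u)=\int_{[0,T]}e^{-ur}d\nu(r)+O(e^{-uT}),\qquad u\to+\infty.$$

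*Then $|\nu([0,r])|\le Ce^{b_0r}$. Moreover, for all $T>0$ and $\operatorname{Re}u>b_0$,*

$$\Big|F(u)-\int_{[0,T]}e^{-ur}d\nu(r)\Big|\le\frac{C|u|}{\operatorname{Re}u-b_0}\,e^{-(\operatorname{Re}u-b_0)T}.$$

*Proof.* Put $\Lambda(r)=(2\pi i)^{-1}\int_{\operatorname{Re}u=b_0}e^{ur}F(u)\,du/u$. This function is continuous and $O(e^{b_0r})$, and Cauchy's formula gives $F(u)=u\int_0^\infty e^{-ur}\Lambda(r)\,dr$.

After an integration by parts, the hypothesis shows that

$$\int_0^Te^{u(T-r)}\big[\Lambda(r)-\nu([0,r])\big]dr$$

tends to zero as $u\to+\infty$. This entire function has exponential type and is bounded for $\operatorname{Re}u\le0$. By the Phragmén-Lindelöf and Liouville theorems it vanishes identically. Hence $\Lambda(r)=\nu([0,r])$.

The difference to be estimated therefore equals $u\int_T^\infty e^{-ur}\Lambda(r)\,dr-e^{-uT}\Lambda(T)$, which obeys the stated bound. ∎

We apply Lemma 4 in the variable $u$. For $u\ge4$ and $\omega=\sqrt{u^2-16}$, two standard Laplace transforms [17] read

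$$e^{-\omega t}=e^{-ut}+\int_t^\infty e^{-ur}k(t,r)\,dr,\qquad\omega=u-\int_0^\infty e^{-ur}\frac{4I_1(4r)}r\,dr, \tag{13}$$

where $I_1$ is the modified Bessel function and $k(t,r)=4t\,I_1(4\sqrt{r^2-t^2})/\sqrt{r^2-t^2}\ge0$. We cut both integrals at $r=T$:

$$W_T(t,u)=e^{-ut}+\int_t^Te^{-ur}k(t,r)\,dr,\qquad\omega_T(u)=u-\int_0^Te^{-ur}\frac{4I_1(4r)}r\,dr. \tag{14}$$

Positivity and (13) at $u=4$ give, for $0\le t\le T$ and $u\ge4$,

$$0\le W_T\le1,\qquad0\le e^{-\omega t}-W_T\le e^{-(u-4)T},\qquad0\le\omega_T-\omega\le4e^{-(u-4)T}. \tag{15}$$

**Proposition 2.** *For all $u\ge4$ and $T>0$,*

$$\Big|\varepsilon(u^2-16)-\omega_T(u)-\int_0^TW_T(t,u)h(t)\,dt\Big|\le Ce^{-(u-b)T}. \tag{16}$$

*Proof.* Exchanging the integrations, $\omega_T+\int_0^TW_Th\,dt=u+\int_0^Te^{-ur}d\nu(r)$, where

$$d\nu(r)=\Big[h(r)-\frac{4I_1(4r)}r+\int_0^rk(t,r)h(t)\,dt\Big]dr$$

does not depend on $T$. Lemma 3, (15) and Proposition 1 show that $F(u)=\varepsilon(u^2-16)-u$ satisfies the hypotheses of Lemma 4 with $b_0=b$. Finally, $u/(u-b)\le24$. ∎

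## V. CONFORMAL MAPPING OF THE BOREL PLANE

It remains to recover $h$ on a long interval from $a_1,\dots,a_N$. For this we use the same mapping as [5],

$$z(w)=\frac{\sqrt{1+3w/2}-1}{\sqrt{1+3w/2}+1},\qquad w=\frac83\,\frac z{(1-z)^2},$$

which takes the plane cut along $w\le-2/3$ onto the unit disc. We apply it to the modified Borel transform

$$\widetilde B(w)=\sum_{n\ge1}\Big(\frac{27}4\Big)^n\frac{(2n-1)!}{(3n-2)!}\,a_nw^n=\sum_{k\ge1}c_k\,z(w)^k. \tag{17}$$

Expanding $w^n$ in powers of $z$ gives

$$c_k=\sum_{n=1}^k\frac{18^n\,(k+n-1)!}{(3n-2)!\,(k-n)!}\,a_n. \tag{18}$$

With $s(t)=\frac{\sqrt2}3t^{3/2}$ and the Bessel functions $J_{2k}$, define

$$h_N(t)=t^{-2}\sum_{k=1}^N2k\,c_k\,J_{2k}(s(t)). \tag{19}$$

**Proposition 3.** *There is $\rho<1$ such that $|h(t)-h_N(t)|\le C\rho^N$ for $0<t\le\frac52N^{2/3}$.*

*Proof.* By (3) and Stirling's formula, the first series in (17) converges for $|w|<2/3$. Termwise integration gives

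$$\widetilde B\Big(\frac2{3p^2}\Big)=\frac32\int_0^\infty e^{-p\,s(t)}\,t\,h(t)\,dt,\qquad\operatorname{Re}p>1.$$

Proposition 1 and Lemma 3 allow us to apply Lemma 4 to $f$ on $\operatorname{Re}\omega\ge7$. This yields $\int_0^th=O(e^{7t})$. Since $s(t)$ grows faster than $t$, an integration by parts continues the right side to $\operatorname{Re}p>0$. Thus $\widetilde B$ is holomorphic in the whole cut plane, and

$$\limsup_{k\to\infty}|c_k|^{1/k}\le1. \tag{20}$$

Next, $t^2h(t)=\sum_n18^na_n(s/2)^{2n}/(3n-2)!$. We insert Neumann's expansion [18]

$$(s/2)^{2n}=\sum_{k\ge n}2k\,\frac{(k+n-1)!}{(k-n)!}\,J_{2k}(s),$$

whose terms have absolute sum at most $(s/2)^{2n}e^{s^2/4}$. Rearranging shows that $h$ is the series (19) with $N=\infty$.

Kapteyn's inequality [18] states that, for $0\le x\le1$,

$$|J_{2k}(2kx)|\le\kappa(x)^{2k},\qquad\kappa(x)=\frac{x\,e^{\sqrt{1-x^2}}}{1+\sqrt{1-x^2}}.$$

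The function $\kappa$ is strictly increasing, $\kappa(1)=1$, and $\kappa(x)\le ex/2$. If $t\le\frac52N^{2/3}$ and $k>N$, then $s/(2k)<0.94$. Hence $|J_{2k}(s)|\le s^2\kappa(0.94)^{2k-2}$. As $s^2/t^2=2t/9$, the claim follows from (20). ∎

## VI. CONVERGENCE RESULTS

In this section we assemble the method and compare it with the alternatives. The approximant of order $N$ is

$$\varepsilon_N=\omega_T(u)+\int_0^TW_T(t,u)\,h_N(t)\,dt,\qquad T=\tfrac52N^{2/3},\quad u=\sqrt{16+\lambda^{-2/3}}, \tag{21}$$

and $E_N(\lambda)=\lambda^{1/3}\varepsilon_N$. It depends on the oscillator only through $a_1,\dots,a_N$.

**Theorem 1.** *There are $C$ and $\rho<1$ such that, for all $N\ge1$ and $0<\lambda\le\infty$,*

$$|\varepsilon_N-\varepsilon|\le C\exp\Big[-\tfrac52\Big(\sqrt{16+\lambda^{-2/3}}-\tfrac{23}6\Big)N^{2/3}\Big]+C\rho^N.$$

*In particular,*

$$\sup_{\lambda>0}\Big|\frac{E_N(\lambda)}{E(\lambda)}-1\Big|\le C\exp\Big(-\frac5{12}N^{2/3}\Big).$$

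*Proof.* By Proposition 3 and $0\le W_T\le1$, replacing $h$ by $h_N$ in (16) costs at most $CT\rho^N$. The factor $T$ is absorbed by increasing $\rho$ slightly. For the second bound, use $u\ge4$ and $\varepsilon(g)\ge\varepsilon(0)>0$ for $g\ge0$. ∎

For complex $u$ with $\operatorname{Re}u>b$ we have $|W_T|\le e^{T/6}$. The same proof therefore gives the rate $\exp(-cN^{2/3})$ on compact subsets of the interior of (11). These include double wells with $-47/36<g<0$ and a disc about $g=0$. By Cauchy's formula, every coefficient of the strong-coupling expansion is obtained at this rate.

Our two remaining results use the basis functions of the ordinary conformal Borel method,

$$\Phi_k(\lambda)=\int_0^\infty e^{-t}z(\lambda t)^k\,dt.$$

**Lemma 5.** *Each $\Phi_k$, $k\ge1$, continues to the Riemann surface of $\log\lambda$, and:*

1. *$\Phi_k(\lambda)\ge\exp(-3k^{2/3}\lambda^{-1/3})$ and $|\Phi_k^{(n)}(\lambda)|\le(3/2)^n(n!)^2$ for $\lambda>0$;*
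2. *$|\Phi_k|\le C\exp(-ck^{2/3})$ on each compact subset of $|\arg\lambda|<3\pi/2$;*
3. *$|\Phi_k(\lambda)|\le C|\lambda|^2/\cos^3(\frac13\arg\lambda)$ for $|\arg\lambda|<3\pi/2$ and $k\ge2$;*
4. *$|\Phi_k|\le\exp(Ck^{2/3})$ on each compact subset of the surface.*

*Proof.* For $w>0$, $z(w)$ is increasing and $z(w)\ge\exp(-2w^{-1/2})$. Restricting the integral to $\lambda t\ge(k\lambda)^{2/3}$ gives the lower bound in 1. The derivative bound is Cauchy's estimate for $z^k$ on discs of radius $2/3$.

For 2 and 3, rotate $t$ through the angle $-\frac13\arg\lambda$. In case 2, $|z(\lambda t)|\le\exp(-c/\sqrt{1+|t|})$ on the new ray. In case 3, use $|z(w)|\le\min(1,3|w|/2)$.

For 4, integrate in $w=\lambda t$ along $[0,k^{2/3}]$, then around the circle $|w|=k^{2/3}$ to the angle $\arg\lambda$, and then radially outwards. This defines the continuation. On every sheet $|z(w)|\le\exp(C|w|^{-1/2})$ for $|w|\ge1$, which gives the bound. ∎

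The authors of [5] observed a loss of accuracy at large $\lambda$ when the Padé step is omitted. Taking more terms cannot repair it.

**Proposition 4.** *Write $\sum_na_nw^n/n!=\sum_kd_kz(w)^k$. The series $\sum_kd_k\Phi_k(\lambda)$ diverges for all sufficiently large $\lambda$.*

*Proof.* Suppose it converges for arbitrarily large $\lambda$. By Lemma 5(1), $d_k=O(\exp(\eta k^{2/3}))$ for every $\eta>0$. By Lemma 5(2), the series then converges absolutely and locally uniformly for $|\arg\lambda|<3\pi/2$. By (a), its sum continues $E$.

Hence $\varepsilon$ is holomorphic for $|\arg g|<\pi$. It is also holomorphic near the real axis, so it is entire. By (5) it maps the upper half-plane into itself, and an entire function with this property is affine. This contradicts $\varepsilon(g)\sim\sqrt g$. ∎

The error bound for $\varepsilon_N$ used only (2), (3) and Proposition 1. Call a function *admissible* if it has these three properties and $a_0=1$.

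**Theorem 2.** *For every $N\ge1$ there is an admissible function $\widehat E_N$, with constants independent of $N$, that has the same coefficients $a_0,\dots,a_N$ as $E$ and satisfies*

$$\widehat E_N(\lambda)/E(\lambda)-1\ge\exp(-CN^{2/3}),\qquad1\le\lambda\le\infty.$$

*Hence no rule based on $a_0,\dots,a_N$, linear or not, improves the exponent $2/3$ on this class.*

*Proof.* With constants $L$ and $M$ to be chosen, set

$$\widehat E_N=E\,\big[1+e^{-MN^{2/3}}\Phi_{N+1}(\mu)\big],\qquad\mu=\frac{\lambda}{LE^3}=\frac1{L\varepsilon^3}.$$

The coefficients agree through order $N$ because $\Phi_{N+1}(\mu)=O(\mu^{N+1})$. For $\lambda\ge1$, $\mu$ is bounded below, so Lemma 5(1) gives the stated inequality. We check the three properties.

*Property (2).* Gevrey bounds of this form are preserved by products, reciprocals of functions bounded below, and composition. The new constants depend only on the old ones, and Lemma 5(1) is uniform in $k$.

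*Property (3).* Give a formal series $\sum f_n\lambda^n$ the norm $\sup_n|f_n|/((3/2)^nn!)$. Since $\sum_jj!(n-j)!\le3\,n!$, we have $\|f_1f_2\|\le3\|f_1\|\|f_2\|$. The normalized absolute coefficients $\delta_n$ of $1/E$ obey

$$\delta_n\le C+C\sum_{j=1}^{n-1}\binom nj^{-1}\delta_{n-j}.$$

They are bounded, because $\sum_{j=1}^{n-1}\binom nj^{-1}\to0$. Choose $L=3\|E^{-3}\|$, so that $\|E^{-3j}\|\le L^j$. The Taylor coefficients of $\Phi_{N+1}$ are at most $(3/2)^jj!$ in modulus. The $n$th coefficient of $\Phi_{N+1}(\mu)$ is therefore at most $(3/2)^n\sum_jj!(n-j)!$, and $\|\Phi_{N+1}(\mu)\|\le3$.

*Proposition 1.* First, $\varepsilon$ has no zero in (11). Off the real axis this follows from (5). On the real axis, the inequality $\|\psi'+2^{-1/2}x|x|\psi\|_{L^2}^2\ge0$ gives

$$H(0)\ge\tfrac12x^4+\sqrt2\,|x|\ge3\cdot4^{-1/3}x^2,$$

so $\varepsilon(g)>0$ for $g\ge-3/2$. Thus $\log\mu$ is holomorphic near $\operatorname{Re}u\ge b$.

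For large $|u|$ we have $\operatorname{Re}\varepsilon\ge3$, and Lemma 5(3) gives $|\varepsilon\,\Phi_{N+1}(\mu)|\le C|u|^{-2}$. On the remaining compact set, Lemma 5(4) gives the bound $\exp(CN^{2/3})$, which is cancelled by taking $M$ large.

Finally, a rule based on $a_0,\dots,a_N$ returns the same value for $E$ and $\widehat E_N$. For one of them it errs by at least half their difference. ∎

**Table I:** Error at infinite coupling from $N$ orders of perturbation theory.

| Method | Error | Status |
|---|---|---|
| Conformal Borel series without Padé step | diverges at large $\lambda$ | Proposition 4 |
| Borel-Padé with conformal mapping [5] | no estimate | numerical, $\lambda\le2000$ |
| Order-dependent mapping [6] | $\exp(-cN^{1/3})$ | proved |
| Hyper-Borel method [9] | $\exp(-cN^{1/2})$ | heuristic and numerical |
| Approximant (21) | $O(\exp(-\frac5{12}N^{2/3}))$ | Theorem 1 |
| Any method, worst admissible function | at least $\exp(-CN^{2/3})$ | Theorem 2 |

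## VII. CONCLUSION

We have constructed an explicit conformal Borel method that converges uniformly up to infinite coupling, with twice the previously proved exponent of $N$. That exponent is optimal among admissible functions. This is a statement about the class, and does not exclude methods that exploit further properties of the oscillator.

The improvement is asymptotic, and we report no computations. We have not evaluated the prefactor $C$, and the constant $5/12$ reflects crude estimates in Section III. Ignoring prefactors, our bound overtakes the fitted error $\exp(-9.6N^{1/3})$ of the order-dependent mapping [8] only near $N=10^4$. Sharper information on the branch points would improve the constant. Convergence of the Padé-accelerated approximants of [5] is not settled here.

## APPENDIX

Below we treat the $k$th level, $k\ge0$, of $-d^2/dx^2+x^2+\lambda x^{2m}$, $m\ge2$. Now $\omega=\lambda^{-1/(m+1)}$ and $E=\varepsilon(\omega^2)/\omega$, where $\varepsilon(g)$ is the $k$th eigenvalue of $-d^2/dx^2+gx^2+x^{2m}$. By [4], $f=\varepsilon(\omega^2)-(2k+1)\omega$ satisfies the hypothesis of Lemma 3. Constants may depend on $m$ and $k$. In place of Section III we use a quantitative form of Simon's sector theorem [3].

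**Lemma 6.** *There are $\theta\in(0,1)$ and $R_0$ such that $f$ is holomorphic, with $|f|\le1/|\omega|$, in $\Omega=\{|\omega|>R_0,\ \operatorname{Re}\omega>|\omega|^\theta\}$.*

*Proof.* Put $\omega=Re^{i\varphi}$, $\gamma=\cos\varphi$ and $\ell=R^{-m-1}$. A real dilation turns the operator into $\omega B_\ell$, where

$$B_\ell=-e^{-i\varphi}\partial^2+e^{i\varphi}x^2+e^{-i\varphi}\ell x^{2m},\qquad\operatorname{Re}B_\ell\ge\gamma(-\partial^2+x^2).$$

The operator $B_0$ has simple eigenvalues $2j+1$. Its eigenfunctions $\psi_j$ are the normalized Hermite functions evaluated at $e^{i\varphi/2}x$, and they span a dense subspace [19]. The spectral projections satisfy $\|P_j\|=\|\psi_j\|^2\ge1$. Integrating Mehler's formula gives

$$\sum_jr^j\|P_j\|=\big((1+r^2)\gamma-2r\big)^{-1/2}\le(2/\gamma)^{1/2}\qquad\text{for }r=\gamma/4.$$

Let $e^{-2t_0}=\gamma/4$. On the circle $|\zeta-2k-1|=1$,

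$$(B_0-\zeta)^{-1}=\int_0^{t_0}e^{-t(B_0-\zeta)}dt+\sum_j\frac{e^{-t_0(2j+1-\zeta)}}{2j+1-\zeta}P_j,$$

since both sides are bounded and agree on every $\psi_j$. As $e^{-tB_0}$ is a contraction, the norm is at most $C\gamma^{-k-3/2}$.

Let $G_\ell=(B_\ell+1)^{-1}$. Then $\|G_\ell\|\le1$, while $xG_\ell$, $xG_\ell^*$ and $\partial G_\ell$ have norm at most $\gamma^{-1/2}$. Take a smooth cut-off $\vartheta=\vartheta(x/L)$ equal to $1$ on $[-L,L]$ and supported in $[-2L,2L]$. Then

$$G_\ell-G_0=G_\ell(1-\vartheta)-(1-\vartheta)G_0-G_\ell\big([B_0,\vartheta]+e^{-i\varphi}\ell x^{2m}\vartheta\big)G_0.$$

With $L=\ell^{-1/(2m+1)}$, this has norm at most $C\gamma^{-1/2}\ell^{1/(2m+1)}$.

Now use $(B_\ell-\zeta)^{-1}=G_\ell\,[1-(\zeta+1)G_\ell]^{-1}$ and a Neumann series. There is a fixed $p$ such that, whenever $\ell\le c\gamma^p$, the Riesz projection $P'$ of $B_\ell$ for the circle satisfies $\|P'-P_k\|\le1/2$. The circle then encloses exactly one eigenvalue $\mu$, which is simple, and

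$$(\mu-2k-1)P'\psi_k=e^{-i\varphi}\ell\,P'x^{2m}\psi_k.$$

Here $\|P'\psi_k\|\ge1/2$, while $\|P'\|$ and $\|x^{2m}\psi_k\|$ are bounded by powers of $1/\gamma$. After increasing $p$, we get $|\mu-2k-1|\le C\ell\gamma^{-p}$.

In $\Omega$ we have $\gamma>R^{\theta-1}$. Choose $p(1-\theta)<1$ and $R_0$ large. Then $\omega\mu$ is a holomorphic eigenvalue in $\Omega$, it is the $k$th level for large real $\omega$, and it obeys the stated bound. ∎

The function $f$ is also holomorphic in a strip $|\operatorname{Im}\omega|<2\delta$, for some $0<\delta<1$. This follows from analyticity of $\varepsilon$ near the real axis, Lemma 6 and the evenness of $\varepsilon(\omega^2)$. In place of (10) we set

$$\omega=\chi(u)=u+A(1+u^\theta)-\delta\log(1+1/u).$$

For large $A$, $\chi$ maps $\operatorname{Re}u>0$ into the union of $\Omega$ and the strip. Indeed, if $|u|\le(\delta/5A)^{1/\theta}$, then $|\operatorname{Im}\chi|\le2\delta/5+\pi\delta/2<2\delta$. Otherwise the logarithm is $O(\log A)$, so

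$$\operatorname{Re}\chi\ge\tfrac12A\cos(\pi\theta/2)\,(1+|u|^\theta),\qquad|\chi|\le3A(1+|u|),$$

which places $\chi$ in $\Omega$.

On $(0,\infty)$, $\chi$ increases from $-\infty$ to $\infty$. Let $u_0$ be its zero. The derivative of $\chi(u)-u$ is completely monotone. By Bernstein's theorem there are positive measures $\mu_t$ on $[t,\infty)$ with $e^{-t\chi(u)}=\int e^{-ur}d\mu_t(r)$. Define $W_T(t,u)=\int_{[t,T]}e^{-ur}d\mu_t(r)$. Let $h^{[N]}$ be the sum of the first $N$ terms of the series $h$ in Lemma 3.

**Theorem 3.** *Let $T=\tau N^{2/(m+1)}$ with $\tau>0$ small enough, and let $u=\chi^{-1}(\omega)\ge u_0$. Then, uniformly for $0<\lambda\le\infty$,*

$$\Big|\varepsilon(\omega^2)-(2k+1)\omega-\int_0^TW_T(t,u)\,h^{[N]}(t)\,dt\Big|\le C\exp\big(-cN^{2/(m+1)}\big).$$

*Proof.* As in (15), $0\le W_T\le1$ and $0\le e^{-t\chi(u)}-W_T\le e^{-(u-u_0)T}$ for $u\ge u_0$. By Lemmas 3 and 6, we may apply Lemma 4 with

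$$F=f\circ\chi,\qquad b_0=u_0/2,\qquad\nu=\int h(t)\,\mu_t\,dt.$$

This gives the error $Ce^{-u_0T/2}$ with $h$ in place of $h^{[N]}$. The omitted terms of $h$ contribute at most $T^{-1}\sum_{j>N}(CT^{m+1}/j^2)^j$, which is $O(2^{-N})$ for small $\tau$. ∎

Unlike the numbers in (21), the parameters $\theta$, $\delta$, $A$ and $\tau$ are shown to exist but are not evaluated.
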